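\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\va}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\qed\medskip}

\begin{document}

\title{Trees, leaves and the trace of $\alpha$-SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\alpha$-SLE of Guan and Winkel is a self-similar, non-conformal growth process in the upper half plane. It is driven by $\theta^{1/\alpha}S$, where $S$ is a symmetric stable process of index $\alpha\in(1,2)$. Its clusters were expected to be trees or to be generated by trees. We find explicit constants $\theta_-<\theta_+$ such that the clusters are generated by a c\`adl\`ag curve if $\theta<\theta_-$ or $\theta>\theta_+$, and by no curve if $\theta_-<\theta<\theta_+$. As $\alpha\uparrow2$, this interval shrinks to the point corresponding to $\kappa=8$. The obstruction is an uncountable family of continua, called leaves, each of which joins the cluster at a single instant. Below $\theta_-$, and up to and including the known critical value $\theta_0$, the clusters are trees. Above $\theta_+$ the curve is space-filling. Open sets are swallowed at once if and only if $\theta_0<\theta<\alpha\theta_0$, and for $\alpha\theta_0\le\theta<2\theta_0$ almost every point lies on a leaf.\\[12pt]
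\emph{AMS 2020 subject classifications: 60J67, 60G52, 60G18, 60H10.}
\end{abstract}

\section{Introduction}

Let $1<\alpha\le2$, and let $U:[0,\infty)\to\bR$ be c\`adl\`ag with $U_0=0$. The \emph{$\alpha$-Loewner equation} in the upper half plane $\bH$ is
\begin{equation}\label{leq}
\partial_tg_t(z)=\frac{2|g_t(z)-U_t|^{2-\alpha}}{g_t(z)-U_t},\qquad g_0(z)=z,\qquad z\in\overline{\bH},
\end{equation}
understood in integrated form. The \emph{lifetime} $\zeta(z)$ is the supremum of those $t$ for which $g_u(z)-U_u$ stays bounded away from $0$ on $[0,t]$, with $\zeta(0)=0$. We say that $z$ is \emph{swallowed} at time $\zeta(z)$. The \emph{clusters} are the sets $K_t=\{z\in\overline\bH:\zeta(z)\le t\}$, and we write $H_t=\bH\setminus K_t$. The map $g_t:H_t\to\bH$ is a diffeomorphism, whose inverse we denote by $f_t$. A function $\gamma$ with left limits \emph{generates} the clusters if, for each $t$, the set $H_t$ is the unbounded component of $\bH\setminus\overline{\gamma[0,t]}$.

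For $\alpha=2$ the maps $g_t$ are conformal, and $U=\sqrt\kappa B$ gives Schramm's $SLE_\kappa$ \cite{Sch}. Its basic theory consists of two facts. The clusters are generated by a curve for every $\kappa$, by Rohde and Schramm \cite{RS} for $\kappa\ne8$ and by Lawler, Schramm and Werner \cite{LSW} for $\kappa=8$. This curve is simple for $\kappa\le4$, closes off bubbles for $4<\kappa<8$ and is space-filling for $\kappa\ge8$.

Jumps of $U$ make the clusters branch. Conformal evolutions driven by L\'evy processes were studied by Rushkin et al.\ \cite{RUS} and by Guan and Winkel \cite{GW}. C\`adl\`ag generating curves were obtained by Chen and Rohde \cite{CR} for stable drivers, by Guan \cite{Guan} for stable plus Brownian drivers with $\kappa\ne4,8$, and by Peltola and Schreuder \cite{PS1} for a large class of L\'evy drivers with $\kappa\neq8$. Deterministic drivers need not produce a curve; see \cite{MR,PS2}.

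A conformal evolution whose L\'evy driver has jumps is not self-similar. Guan and Winkel introduced (\ref{leq}) in order to restore self-similarity. Their \emph{$\alpha$-SLE} is the case $1<\alpha<2$ and
\[
U_t=\theta^{1/\alpha}S_t,\qquad \bE(e^{i\lambda S_t})=e^{-t|\lambda|^\alpha},\qquad\theta>0.
\]
They proved \cite[Theorem 1.4]{GW} that a given point of $\bH$ is a.s.\ never swallowed if $\theta<\theta_0$, and a.s.\ swallowed if $\theta>\theta_0$. In closed form, their critical value is
\[
\theta_0=\frac{2}{\Gamma(\alpha)\,|\cos(\pi\alpha/2)|}.
\]
They expected the clusters to be trees or structures generated by trees, and left this open. We know of no later result on $\alpha$-SLE. The proofs in the papers above rely on distortion and boundary theorems for conformal maps, which do not apply here.

We show that the expectation is correct outside an explicit interval of parameters and false inside it. For $0<p<\alpha$ put
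\begin{equation}\label{psi}
\psi(p)=\frac2\pi\,\Gamma(1+p)\,\Gamma(\alpha-p)\sin\frac{\pi p}2\,\cos\frac{\pi(\alpha-p)}2,\qquad
J(\theta)=\max_{0<p<\alpha}\Big(2p-\frac\theta2\psi(p)\Big),
\end{equation}
and
\begin{equation}\label{thetas}
\theta_-=\max_{\alpha/2<p<\alpha}\frac{4p-2\alpha}{\psi(p)},\qquad
\theta_+=\min_{0<p<\alpha-1}\frac{2\alpha-4p}{|\psi(p)|}.
\end{equation}
By Lemma \ref{const} below, $0<\theta_-<\alpha\theta_0<2\theta_0<\theta_+$, and $J(\theta)<\alpha$ exactly when $\theta_-<\theta<\theta_+$.

Consider the set $\{z\in\bH:\zeta(z)=t\}$ of points swallowed at a finite time $t$. We call the components of its interior \emph{bubbles}. If it has empty interior but contains a continuum with more than one point, we call $t$ a \emph{leaf time} and any such continuum a \emph{leaf}.

\begin{theorem}\label{thm1}
Let $(K_t)_{t\ge0}$ be $\alpha$-SLE with $1<\alpha<2$. The following hold almost surely.
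\begin{enumerate}
\item[\rm(i)] If $\theta<\theta_-$ or $\theta>\theta_+$, then $\gamma(t)=\lim_{y\downarrow0}f_t(U_t+iy)$ exists locally uniformly in $t$. The function $\gamma$ is c\`adl\`ag and generates the clusters, and $\overline{\gamma[0,t]}\cup\bR$ is path connected for all $t$.
\item[\rm(ii)] If $\theta_-<\theta<\theta_+$, then the leaf times in every nonempty open time interval have Hausdorff dimension at least $1-J(\theta)/\alpha>0$. There is no $T>0$ for which $(K_t)_{t\le T}$ is generated by a function with left limits.
\end{enumerate}
\end{theorem}

The second theorem describes how a given point is swallowed. It includes the critical case $\theta=\theta_0$, which was treated in \cite{GW} only for real points, and it exhibits a new transition at $\alpha\theta_0$.

\begin{theorem}\label{thm2}
Let $1<\alpha<2$ and $z\in\bH$. The following hold almost surely.
\begin{enumerate}
\item[\rm(i)] If $\theta\le\theta_0$, then $\zeta(z)=\infty$, and there are no bubbles.
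\item[\rm(ii)] If $\theta_0<\theta<\alpha\theta_0$, then $z$ lies in a bubble.
\item[\rm(iii)] If $\theta\ge\alpha\theta_0$, then $\zeta(z)<\infty$, and there are no bubbles. If moreover $\theta<2\theta_0$, then $z$ lies on a leaf.
\end{enumerate}
\end{theorem}

Following \cite{GW}, a set has the \emph{tree property} if any two of its points are joined within the set by a simple path, and this path is unique up to parameterisation.

\begin{corollary}\label{cor}
The following hold almost surely, for all $t>0$.
\begin{enumerate}
\item[\rm(i)] If $\theta<\theta_-$ and $\theta\le\theta_0$, then $K_t\cup\bR=\overline{\gamma[0,t]}\cup\bR$ has the tree property.
\item[\rm(ii)] If $\theta_0<\theta<\theta_-$, then $\overline{\gamma[0,t]}$ has zero area, and the bubbles cover almost all of $\bH$.
\item[\rm(iii)] If $\theta>\theta_+$, then $K_t\cup\bR=\overline{\gamma[0,t]}\cup\bR$, and almost every $z\in\bH$ equals $\gamma(\zeta(z)-)$.
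\item[\rm(iv)] If $\theta_-<\theta\le\theta_0$, then $K_t\cup\bR$ is not locally connected.
\end{enumerate}
\end{corollary}

For $\alpha=2$ the parameters are related by $\kappa=2\theta$. As $\alpha\uparrow2$ we have $\theta_0\to2$, while $\theta_-$, $\alpha\theta_0$, $2\theta_0$ and $\theta_+$ all tend to $4$. So the single point $\kappa=8$ opens into an interval without a curve. Case (ii) of the corollary occurs for $\alpha$ near $2$. Case (iv) occurs for $\alpha$ near $1$, where the curve is lost before any area is swallowed. For $\alpha=3/2$ one finds numerically $\theta_-\approx1.25$, $\theta_0\approx3.19$ and $\theta_+\approx24.3$.

Here is the mechanism. In the natural clock $s$ of a point near the real axis, the flow contracts horizontal distances like $e^{-(\alpha-1)s}$ and vertical distances like $e^{-s}$. Suppose that the point approaches the driver like $e^{-vs}$. If $v<\alpha-1$, it takes a whole neighbourhood with it. If $\alpha-1<v<1$, it takes only a nearly vertical continuum. This second range is empty in the conformal case. A fixed point has $v=\theta/\theta_0-1$ when $\theta<2\theta_0$, which explains Theorem \ref{thm2}. Exceptional points have other speeds. Speed $1$ down to scale $y$ at a given time has probability about $y^{J(\theta)}$, and there are $y^{-\alpha}$ time intervals at that scale. This explains Theorem \ref{thm1}.

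Our methods do not decide the two endpoints, which play the role of $\kappa=8$.

\begin{conjecture}
The conclusion of Theorem \ref{thm1}(i) also holds for $\theta=\theta_-$ and $\theta=\theta_+$.
\end{conjecture}

Several ideas are borrowed. Constructing the curve from a moment bound for the backward flow is the strategy of \cite{RS}, and the clock $s$ is used in \cite{RS,CR}. We replace conformal distortion theory by a Schwarz lemma for (\ref{leq}), and boundary theory by an argument that uses the jumps of $U$. Leaves are built with invariant cones, as in the stable manifold theorem. The dimension bound uses the percolation method of Hawkes \cite{Haw} and Lyons \cite{Lyo}. Exceptional speeds of real points for $SLE_\kappa$ were studied in \cite{ABV}.

Section 2 collects formulas for the fractional Laplacian and deterministic properties of the flow. Section 3 constructs exceptional real trajectories and the leaves attached to them. Section 4 follows a fixed point of $\bH$ and proves Theorem \ref{thm2}. Section 5 constructs the curve and proves Theorem \ref{thm1} and Corollary \ref{cor}.

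\section{Preliminaries}

From now on $1<\alpha<2$, $\rho=\theta/\theta_0$ and $J=J(\theta)$. The letters $c,C$ denote positive constants that may change from line to line, and $(\cF_t)$ is the completed filtration of $U$.

\subsection{The driving process and the critical constants}

The process $S$ has L\'evy measure $\nu(du)=\mathcal A|u|^{-1-\alpha}du$ for a constant $\mathcal A>0$; see \cite[Chapter VIII]{Ber}. Its generator $\Delta^{\alpha/2}_x$ satisfies $\Delta_x^{\alpha/2}\cos(kx)=-k^\alpha\cos(kx)$ for $k>0$.

\begin{lemma}\label{const}
\begin{enumerate}
\item[\rm(1)] For $0<p<\alpha$, $x\ne0$ and $z=|z|e^{i\ph}\in\bH$, with the operator acting on the real part,
\[
\Delta_x^{\alpha/2}|x|^p=\psi(p)|x|^{p-\alpha},\qquad
\Delta_x^{\alpha/2}\log|z|=\Gamma(\alpha)\cos\big(\alpha(\ph-\tfrac\pi2)\big)|z|^{-\alpha}.
\]
\item[\rm(2)] We have $J>\alpha$ if $\theta<\theta_-$ or $\theta>\theta_+$, and $J<\alpha$ if $\theta_-<\theta<\theta_+$. Moreover $0<\theta_-<\alpha\theta_0<2\theta_0<\theta_+$.
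\item[\rm(3)] As $\alpha\uparrow2$, $\theta_\pm\to4$. As $\alpha\downarrow1$, $\theta_-/\theta_0\to0$.
\end{enumerate}
\end{lemma}

\pf (1) These formulas are classical. Apply the operator under the integral signs in
\begin{align*}
|x|^p&=\lim_{y\downarrow0}\frac2\pi\Gamma(1+p)\sin\frac{\pi p}2\int_0^\infty(1-\cos kx)e^{-ky}k^{-1-p}\,dk,\\
\log|x+iy|&=\int_0^\infty(e^{-k}-e^{-ky}\cos kx)\,k^{-1}\,dk,
\end{align*}
and use $\int_0^\infty k^{b-1}e^{-ky}\cos(kx)\,dk=\Gamma(b)\re(y-ix)^{-b}$ for $b>0$.

(2) By (1), $\psi(p)=\int(|1+u|^p-1-pu1_{\{|u|\le1/2\}})\,\nu(du)$, so $\psi$ is strictly convex. By (\ref{psi}), it is negative on $(0,\alpha-1)$, positive on $(\alpha-1,\alpha)$ and tends to $\infty$ at $\alpha$. Also $\psi'(\alpha-1)=-\psi'(0+)=2/\theta_0$. Hence the extrema in (\ref{psi}) and (\ref{thetas}) are attained. The statements about $J$ follow by solving $2p-\theta\psi(p)/2>\alpha$ for $\theta$, noting that $\alpha-1<\alpha/2$. Convexity gives $\psi(p)\ge2(p-\alpha+1)/\theta_0$. So, at the respective optimal $p$,
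\[
\frac{\theta_-}{\theta_0}\le2-\frac{2-\alpha}{p-\alpha+1}<\alpha,\qquad
\frac{\theta_+}{\theta_0}\ge2+\frac{2-\alpha}{\alpha-1-p}>2.
\]

(3) As $\alpha\uparrow2$, $\psi(p)\to p(p-1)$. Hence $\liminf\theta_-\ge4/p$ for $1<p<2$, and $\limsup\theta_+\le4/p$ for $0<p<1$. Combine this with (2) and $\theta_0\to2$. As $\alpha\downarrow1$, $\theta_0\to\infty$, whereas $\psi$ stays bounded below by a positive constant on $(\alpha/2,\alpha)$. \epf

We write $\Delta U_t=U_t-U_{t-}$ and use the following form of the Borel--Cantelli lemma.

\begin{lemma}\label{BC}
Let $\tau$ be a predictable time and $(\Xi_t)_{t<\tau}$ a predictable family of Borel subsets of $\bR\setminus\{0\}$, with $\nu(\Xi_t)$ locally bounded on $[0,\tau)$. Almost surely on $\{\int_0^\tau\nu(\Xi_t)\,dt=\infty\}$, there are times $t_n\uparrow\tau$ with $\Delta U_{t_n}\in\Xi_{t_n}$.
\end{lemma}

\pf Such times do not accumulate before $\tau$. Let $T_k$ be the $k$th one, or $\tau$ if there are fewer than $k$. The compensation formula gives $\theta\,\bE\int_0^{T_k}\nu(\Xi_t)\,dt\le k$. So the integral up to $\tau$ is finite on $\{T_k=\tau\}$. \epf

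\subsection{Bessel-type trajectories and a Schwarz lemma}

Put $V(z)=2\bar z|z|^{-\alpha}$ and $h_t(z)=g_t(z)-U_t$, so that $dh_t=V(h_t)\,dt-dU_t$. For a trajectory $h_t=h_t(z)$ we write
\[
\ph_t=\arg h_t,\qquad Y_t=\im h_t,\qquad s_t=\int_0^t2|h_u|^{-\alpha}\,du,\qquad L_t(z)=\int_0^t\sin^2\ph_u\,ds_u .
\]
We call $s$ the \emph{clock} of the trajectory. From (\ref{leq}),
\begin{equation}\label{height}
Y_t=Y_0e^{-s_t},\qquad \partial_tY_t^\alpha=-2\alpha\sin^\alpha\ph_t .
\end{equation}
Replacing $(U_t,h_t)$ by $(aU_{t/a^\alpha},ah_{t/a^\alpha})$ preserves the equation, the clock and the law of $U$. We refer to this as \emph{scaling}.

\begin{lemma}\label{escape}
\begin{enumerate}
\item[\rm(1)] Suppose that $|h_t|\ge2r$, that $t'-t\le r^\alpha/4$ and that $|U_u-U_t|\le r/2$ on $[t,t')$. Then $|h_u|\ge r$ on $[t,t')$.
\item[\rm(2)] If $\zeta(z)<\infty$ and $s_{\zeta-}=\infty$, then $h_t\to0$ as $t\uparrow\zeta$. For $z\in\bH$, the second hypothesis follows from the first.
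\end{enumerate}
\end{lemma}

\pf (1) While $|h|\ge r$, the speed of $g$ is at most $2r^{1-\alpha}$, so $g$ moves by less than $r/2$.

(2) If $\limsup|h_t|>2r$, apply (1) with $t'=\zeta$ and a suitable $t$ close to $\zeta$. This gives $s_{\zeta-}<\infty$. If $z\in\bH$ and $s_{\zeta-}<\infty$, then $|h|\ge Y$ is bounded below, and the solution extends beyond $\zeta$. \epf

By (1), each $K_t$ is bounded. Backward in time the height increases. So for $w\in\bH$, the solution of (\ref{leq}) with value $w$ at time $t$ exists on all of $[0,t]$. We denote its value at time $u$ by $f_{u,t}(w)$. Thus $f_t=f_{0,t}$ is a diffeomorphism from $\bH$ onto the open set $H_t$, and $f_t(w)$ is jointly continuous in $(t,w)$. Put
\[
m_t(w)=\im f_t(w),\qquad \ell_t(w)=L_t(f_t(w)).
\]
By (\ref{height}), $m_t(w)^\alpha\le(\im w)^\alpha+2\alpha t$.

The next lemma is our substitute for the Koebe theorem. It refers to the hyperbolic metric $|dw|/\im w$.

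\begin{lemma}\label{schwarz}
The maps $f_{u,t}$ do not increase hyperbolic distances. If $w,w'\in\bH$ are at hyperbolic distance at most $R$, then
\begin{gather}
m_t(w')\le e^Rm_t(w),\qquad \ell_t(w')\le e^{6R}\ell_t(w),\label{harnack}\\
|f_t(w)-f_t(w')|\le Re^R\,m_t(w)\exp\{-\alpha e^{-6R}\ell_t(w)\}.\label{koebe}
\end{gather}
\end{lemma}

\pf At $z=|z|e^{i\ph}$ the Jacobian matrix of $V$ is
\begin{equation}\label{DV}
DV(z)=2|z|^{-\alpha}\begin{pmatrix}1-\alpha+\alpha\sin^2\ph&-\alpha\sin\ph\cos\ph\\ \alpha\sin\ph\cos\ph&-1+\alpha\sin^2\ph\end{pmatrix}.
\end{equation}
Its symmetric part is diagonal, with smaller eigenvalue $2|z|^{-\alpha}(\alpha\sin^2\ph-1)$. Hence $|Dg_t(z)\xi|\ge e^{-s_t+\alpha L_t}|\xi|$ for every vector $\xi$. Together with (\ref{height}), this gives
\begin{equation}\label{deriv}
\|Df_t(w)\|\le\frac{m_t(w)}{\im w}\,e^{-\alpha\ell_t(w)} .
\end{equation}
The same argument applies to $f_{u,t}$, which proves the first claim.

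In particular, the backward trajectories of $w$ and $w'$ stay within hyperbolic distance $R$. The functions $\log\im z$ and $\log|z|$ are $1$-Lipschitz in the hyperbolic metric. So the integrand $2Y^2|h|^{-\alpha-2}$ of $L$ differs between the two trajectories by a factor of at most $e^{(\alpha+4)R}$. This proves (\ref{harnack}). For (\ref{koebe}), integrate (\ref{deriv}) along the geodesic from $w$ to $w'$ and use (\ref{harnack}) at each of its points. \epf

Fix $t>0$ and a terminal value $h_t$. The reversed trajectory $Z_r=h_{(t-r)-}$, $0\le r\le t$, satisfies almost surely
\begin{equation}\label{back}
dZ_r=-V(Z_r)\,dr+d\widetilde U_r,\qquad Z_0=h_t,
\end{equation}
where $\widetilde U_r=U_t-U_{(t-r)-}$ has the law of $U$. We define the clock of $Z$ in the same way as for $h$.

\subsection{Neighbouring trajectories and leaves}

Let $h'$ be a second trajectory. The difference $q=q_1+iq_2=h'-h$ is continuous in time. Let $s$ and $\ph$ refer to $h$. Averaging (\ref{DV}) over the segment from $h$ to $h'$ shows that, while $|q|\le|h|/2$,
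\begin{equation}\label{lin}
\frac{dq}{ds}=\left(\begin{pmatrix}1-\alpha&0\\0&-1\end{pmatrix}+E\right)q,\qquad \|E\|\le C\Big(\sin\ph+\frac{|q|}{|h|}\Big).
\end{equation}

\begin{lemma}\label{cones}
For $0<\eta<1-\alpha/2$ there is $\va\in(0,1/2)$ with the following properties, on any time interval on which $\sin\ph\le\va$ and $0<|q|\le\va|h|$.
\begin{enumerate}
\item[\rm(1)] The function $|q|e^{(\alpha-1-\eta)s}$ is nonincreasing.
\item[\rm(2)] The cone $\{|q_1|\le q_2\}$ is invariant backward in time. In this cone, $q_2e^{(1-\eta)s}$ is a nonincreasing function of time.
\item[\rm(3)] The cone $\{|q_2|\le|q_1|\}$ is invariant forward in time. In this cone, $d\log|q_1|/ds\ge1-\alpha-2\|E\|$.
\end{enumerate}
\end{lemma}

\pf Choose $\va$ so that $\|E\|\le\eta/2$. The rates follow from (\ref{lin}) and the bound $|Eq|\le2\|E\|\max(|q_1|,|q_2|)$. Where $|q_1|=|q_2|$ we get $d\log|q_1/q_2|/ds\ge2-\alpha-2\eta>0$, which gives the two invariance statements. \epf

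\begin{lemma}\label{leaf}
Let $z\in\overline\bH\setminus\{0\}$ have $\tau=\zeta(z)<\infty$ and $s_{\tau-}=\infty$. Suppose that
\begin{equation}\label{slow}
\inf_{t<\tau}|h_t|e^{(1-\eta)s_t}>0\qquad\mbox{for some }\eta>0.
\end{equation}
Then $\{z'\in\bH:\zeta(z')=\tau\}$ contains a continuum with more than one point. If $z\in\bH$, this continuum can be chosen to contain $z$.
\end{lemma}

\pf We may assume $\eta<1-\alpha/2$. Take $\va$ from Lemma \ref{cones}. By (\ref{height}) and (\ref{slow}), $\sin\ph_t\to0$. If $z\in\bH$, we restart the flow at a later time $t_0$ and pull back by the homeomorphism $f_{t_0}$ at the end. So we may assume that $\sin\ph\le\va$ throughout. Let $b$ be $\va/3$ times the infimum in (\ref{slow}).

For $t_1<\tau$, let $\Sigma_{t_1}$ be the set of $z'\in\overline\bH$ whose trajectory satisfies
\[
|q_{1,t}|\le q_{2,t}\le be^{-(1-\eta)s_t}\qquad\mbox{for all }t\le t_1 .
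\]
Such trajectories have $|h'|\ge|h|/2$. Hence $\Sigma_{t_1}$ is compact, and it decreases as $t_1$ increases.

Consider the backward trajectories with $q_{t_1}=iy$, $y\ge0$. The quantity $\max_{t\le t_1}q_{2,t}e^{(1-\eta)s_t}$ is continuous in $y$, vanishes at $y=0$ and is unbounded. Let $y^*$ be the first $y$ at which it equals $b$, and let $0<y\le y^*$. As long as $|q_1|\le2q_2$, we have $|q|\le3q_2\le\va|h|$, so Lemma \ref{cones}(2) applies. Therefore $|q_1|\le q_2$ on all of $[0,t_1]$, and the maximum is attained at $t=0$. So $\Sigma_{t_1}$ contains an arc from $z$ to a point of height $\im z+b$.

The components of $z$ in the sets $\Sigma_{t_1}$ are decreasing continua, and each reaches height $\im z+b$. Their intersection $\Sigma$ is therefore a continuum with more than one point, and $\Sigma\setminus\{z\}\subset\bH$. On $\Sigma$ we have $|h|/2\le|h'|\le2|h|$ up to time $\tau$, so $\zeta=\tau$ by Lemma \ref{escape}(2). If $z$ is real, take a nondegenerate subcontinuum of $\Sigma$ that avoids $z$. \epf

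\begin{lemma}\label{nocurve}
If a function $\gamma$ with left limits generates $(K_t)_{t\le T}$, then there is no leaf time in $(0,T]$.
\end{lemma}

\pf Let $z\in\bH$ have $\zeta(z)=t\le T$. For $u<t$ we have $z\in H_u$, hence $z\notin\overline{\gamma[0,u]}$. So either $z\in\{\gamma(t-),\gamma(t)\}$, or a disc around $z$ misses $\overline{\gamma[0,t]}$. Such a disc lies in $H_u$ for all $u<t$ and misses $H_t$, so it is part of a bubble. Thus, if no bubble is swallowed at time $t$, at most two points of $\bH$ are. \epf

\section{$\bR$-valued trajectories and exceptional times}

Let $X$ be the real solution of (\ref{back}) with $X_0=1$, up to the time at which it reaches $0$. Let $R_s$ be $\log|X|$ as a function of the clock $s$. In this clock, the term $-V(X)\,dr$ contributes the drift $-1$ to $R$. By scaling and symmetry, the relative jumps $\Delta X/X_-$ have the constant intensity $\frac\theta2\nu$. So $R$ is a L\'evy process, as in Lamperti's representation \cite{Lam}. By Lemma \ref{const}(1),
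\[
\bE(e^{pR_s})=e^{s\Lambda(p)},\qquad\Lambda(p)=\frac\theta2\psi(p)-p,\qquad0<p<\alpha .
\]
The function $\Lambda$ is strictly convex, with $\Lambda'(0+)<0$ and $\Lambda'(\alpha-)=\infty$. For $v>0$ let $p=p(v)$ solve $\Lambda'(p)=v$, and put $I(v)=pv-\Lambda(p)$. Then $p$ and $I$ are continuous in $v$, and $I(1)=J$.

Given $\delta,\eta\in(0,1)$ and $N>1$, let $W=[1-\delta,1+\delta]$. Let $G_t$ be the following event. For every $x\in W$, the real trajectory with $h_t=x/N$ extends backward to $[0,t]$ and satisfies
\begin{equation}\label{good}
h_0\in W,\qquad\inf_{u\le t}|h_u|\ge\delta/N,\qquad(1-\eta)s_t\ge\log N .
\end{equation}

\begin{lemma}\label{onestep}
For every $\va_0>0$ there are $\delta$ and $\eta$ such that $\bP(G_t)\ge N^{-J-\va_0}$ for all large $N$ and all $t\in[1/2,1]$.
\end{lemma}

\pf Reverse time and rescale by $N$. We then have to follow the solutions of (\ref{back}) started in $W$ for time $tN^\alpha$. They must stay outside $(-\delta,\delta)$, end in $NW$, and accumulate a clock of at least $(\log N)/(1-\eta)$.

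Choose $v<1$ close to $1$ and then $\va>0$ small, so that $v_1=v-\va$, $v_2=v+\va$ and $v_3=v+2\va$ satisfy
\begin{equation}\label{choice}
\alpha-1<v_1,\qquad v_3<1,\qquad\frac{I(v)+p\va}{v_3}+\alpha\Big(1-\frac{v_1}{v_3}\Big)<J+\va_0 .
\end{equation}
Choose $\delta_1\in(0,1/2)$ with $(\alpha-1)(1-\delta_1)^{-\alpha}\le v_1$ and $1-\eta:=(1+\delta_1)^\alpha v_3<1$. Put $s_*=(\log N)/v_3$. We steer $X$ in three stages and then compare it with its neighbours.

\medskip\noindent\emph{1. Growth at speed $v$.} Under the measure with density process $e^{pR_s-\Lambda(p)s}$, the L\'evy process $R$ has mean $v$. By the law of large numbers, there is $K\ge0$ such that
\begin{equation}\label{tube}
v_1s-K\le R_s\le v_2s+K\qquad\mbox{for all }s\le s_*
\end{equation}
has probability at least $1/2$ under this measure, for every $s_*$. So under $\bP$ its probability is at least
\[
\tfrac12e^{-p(v_2s_*+K)+\Lambda(p)s_*}=cN^{-(I(v)+p\va)/v_3}.
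\]
Let $r_1$ be the time at which the clock equals $s_*$, and let $a=|X_{r_1}|$. On (\ref{tube}),
\[
e^{-K}N^{v_1/v_3}\le a\le e^KN^{v_2/v_3}=o(N),\qquad r_1\le s_*e^{\alpha K}N^{\alpha v_2/v_3}=o(N^\alpha).
\]
Now fix $\delta>0$ with $2\delta e^{K+9}<\delta_1$. A further constant $\delta_2>0$ will be chosen small in terms of $\delta$.

\medskip\noindent\emph{2. A jump to scale $N$.} Put $r_2=r_1+a^\alpha/16$ and $T=tN^\alpha-r_2$. For large $N$ we have $T\in[N^\alpha/4,N^\alpha]$. Put $x_*=(N^\alpha+2\alpha T)^{1/\alpha}$. We require that during $(r_1,r_2]$ the driver has exactly one jump of modulus greater than $a$, and that this jump is within $\delta_2N$ of $x_*$. We also require that the driver with this jump removed stays within $a/4$ of its value at $r_1$. By scaling, this has conditional probability at least $c(a/N)^\alpha$. The drift moves $X$ by at most $a/4$ in this stage. So $|X|\ge a/2$ throughout, and $|X_{r_2}-x_*|\le\delta_2N+2a$.

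\medskip\noindent\emph{3. Arrival.} We require that the driver stays within $\delta_2N$ of its value at $r_2$ for the remaining time $T$. This has conditional probability at least $c$. For a constant driver we have $\partial_rX^\alpha=-2\alpha$, so the solution from $x_*$ decreases to exactly $N$ in time $T$. By Gronwall's lemma, if $\delta_2$ is small and $N$ is large, $X$ stays above $N/2$ and ends within $\delta N/2$ of $N$.

By (\ref{choice}), all three stages succeed with probability at least $N^{-J-\va_0}$ for large $N$.

\medskip\noindent\emph{4. Neighbours.} Stages 2 and 3 add at most $9$ to the clock $s$ of $X$. Hence $|X|\ge\frac12e^{-K}$ and $|X|\ge\frac12e^{-K-9}e^{v_1s}$ at all times. Let $X'$ be the solution started at some $x\in W$. While $|X'-X|\le\delta_1|X|$, we have
\[
\frac{d}{ds}|X'-X|\le(\alpha-1)(1-\delta_1)^{-\alpha}|X'-X|\le v_1|X'-X|,
\]
and so $|X'-X|\le\delta e^{v_1s}<\delta_1|X|$. The difference is continuous, so this bound holds until the end. It follows that $|X'|\ge e^{-K}/4\ge\delta$. The clock of $X'$ reaches at least $(1+\delta_1)^{-\alpha}s_*=(\log N)/(1-\eta)$. Finally, at the end $|X'-X|\le\delta e^{v_1(s_*+9)}=o(N)$, so $X'$ ends in $NW$. \epf

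\begin{proposition}\label{leaftimes}
Suppose $J<\alpha$. Almost surely, the leaf times in every nonempty open time interval have Hausdorff dimension at least $1-J/\alpha$.
\end{proposition}

\pf Fix $0<d<1-J/\alpha$, and apply Lemma \ref{onestep} with $\va_0<\alpha(1-d)-J$. Choose $N$ such that $M=N^\alpha$ is an integer, and so large that
\[
\mu:=M^{-d}\sum_{M/2\le j<M}\bP(G_{j/M})\ge(M/2-1)M^{-d}N^{-J-\va_0}>1 .
\]
Consider the tree of $M$-adic subintervals of $[0,1]$. Let $[a,a+M^{-k}]$ be an interval of generation $k$, and let $a'=a+jM^{-k-1}$ be the left endpoint of one of its children. Call the edge to this child \emph{open} if $j\ge M/2$ and $G_{j/M}$ holds for the driver $u\mapsto N^k(U_{a+uM^{-k}}-U_a)$. This event has probability $\bP(G_{j/M})$ when $j\geq M/2$, and it depends only on the increments of $U$ on $[a,a']$. Let $\cT$ be the set of limit points of infinite rays of open edges from the root.

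\medskip\noindent\emph{1. Each $\tau\in\cT$ swallows a continuum.} Let $0=a_0<a_1<\cdots\uparrow\tau$ be the left endpoints along an open ray. In the coordinate $h$, the backward flow from time $a_{k+1}$ to time $a_k$ maps $N^{-k-1}W$ continuously into $N^{-k}W$. By compactness, there is $x\in W$ with $h_{a_k}(x)\in N^{-k}W$ for all $k$. By (\ref{good}), for $u\in[a_k,a_{k+1}]$,
\[
|h_u(x)|\ge\delta N^{-k-1},\qquad(1-\eta)s_u\ge k\log N .
\]
So $\zeta(x)=\tau$, $s_{\tau-}=\infty$, and (\ref{slow}) holds. By Lemma \ref{leaf}, a nondegenerate continuum in $\bH$ is swallowed at time $\tau$.

\medskip\noindent\emph{2. The set $\cT$ is large with positive probability.} Independently of everything else, retain each edge with probability $M^{-d}$. Let $Q_n$ be the number of intervals of generation $n$ joined to the root by open retained edges. The edges along a ray use disjoint time intervals, so $\bE Q_n=\mu^n$.

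Take two distinct intervals of generation $n$ whose last common ancestor has generation $k$, and ignore the two edges leaving that ancestor. What remains are three paths: one from the root to the ancestor, and one below each of its two children. They use disjoint time intervals, so they are independent. Thus
\[
\bE Q_n^2\le\mu^n+\sum_{k<n}\mu^kM^2\mu^{2(n-k-1)}\le C\mu^{2n}.
\]
Hence an infinite open retained ray exists with probability at least $1/C$.

If $\dim\cT<d$, there are families of $M$-adic intervals $A_i$ meeting every open ray, with $\sum|A_i|^d$ arbitrarily small. The path from the root to $A_i$ is retained with probability $|A_i|^d$. So in that case, conditionally on $U$, almost surely no open ray is retained. Therefore $\bP(\dim\cT\ge d)\ge1/C$.

\medskip\noindent\emph{3. Conclusion.} Let $\cT_k$ be the same set built from the root $[0,M^{-k}]$. By scaling, the event that $\dim\cT_k\ge d$ for infinitely many $k$ has probability at least $1/C$. By Blumenthal's law it has probability $1$. The same holds for the flow restarted at any rational time $a$, and $f_a$ carries the resulting continua into $H_a$. Bubbles are disjoint open sets, so they are swallowed at only countably many times. Remove these times and let $d\uparrow1-J/\alpha$. \epf

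\section{$\bH$-valued trajectories and the phases of a fixed point}

\subsection{The modulus in the clock $s$}

Fix $z\in\bH$. In this section we also regard $h$, $\ph$ and $Y$ as functions of the clock $s$, with the time-changed filtration. It\^o's formula and Lemma \ref{const}(1) give
\begin{equation}\label{ito}
\log|h_s|=\log|z|+\int_0^s\beta(\ph_u)\,du+N_s,\qquad
\beta(\ph)=\cos2\ph+\frac\theta2\Gamma(\alpha)\cos\big(\alpha(\ph-\tfrac\pi2)\big).
\end{equation}
Here $N$ is the compensated sum of the jumps $\log|e^{i\ph}-u|$, where $u$ arrives with intensity $\frac\theta2\nu$. Since $\beta$ is smooth and $\beta(0)=\beta(\pi)=1-\rho$,
\begin{equation}\label{beta}
|\beta(\ph)-(1-\rho)|\le C\sin\ph .
\end{equation}

\begin{lemma}\label{mart}
Almost surely $s_{\zeta-}=\infty$, $N_s/s\to0$, $\limsup N_s=\infty$ and $\liminf N_s=-\infty$. For each $b>0$ there is $K$, not depending on $z$, such that for every finite stopping time $\sigma$ of the clock,
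\begin{equation}\label{doob}
\bP\big(|N_{\sigma+u}-N_\sigma|\le K+bu\ \mbox{ for all }u\ge0\,\big|\,\cF_\sigma\big)\ge1/2 .
\end{equation}
\end{lemma}

\pf The integrals $\int|\log|e^{i\ph}-u||^k\,\nu(du)$, $k=2,4$, are bounded above and below by positive constants, uniformly in $\ph$. In particular $c\le d\langle N\rangle/ds\le C$. On $\{s_{\zeta-}<\infty\}$ the martingale $N$ therefore converges. Then $|h|$ is bounded and $\zeta=\frac12\int|h_s|^\alpha ds<\infty$, which contradicts Lemma \ref{escape}(2).

Doob's inequality on dyadic blocks gives (\ref{doob}) and $N_s/s\to0$. For $T\ge1$, the increment $N_{s+T}-N_s$ has conditional mean zero and conditional variance at least $cT$. By Kunita's inequality \cite[Theorem 4.4.23]{App}, its conditional fourth moment is at most $CT^2$. By the H\"older and Paley--Zygmund inequalities, it exceeds $c\sqrt T$ with conditional probability at least $c$, and the same is true of its negative. As $T$ is arbitrary, L\'evy's zero-one law shows that $N$ is unbounded above and below. \epf

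\subsection{The range $\theta<2\theta_0$}

\begin{lemma}\label{transient}
If $\rho<2$, then almost surely $\sin\ph_s\to0$ exponentially fast, and
\begin{equation}\label{lln}
\log|h_s|=(1-\rho)s+N_s+O(1).
\end{equation}
\end{lemma}

\pf By (\ref{height}), the process $\log(1/\sin\ph_s)=\log|h_s|+s-\log Y_0$ has drift $1+\beta$ and martingale part $N$. Put $b=(2-\rho)/3$. By (\ref{beta}), there is $\va>0$ such that $1+\beta\ge2b$ whenever $\sin\ph\le\va$. Take $K$ from (\ref{doob}).

Jumps with $|\Delta U|\ge(1+e^{K+1}/\va)|h_-|$ arrive at a constant positive rate in the clock $s$. At the time $\sigma$ of such a jump we have $\sin\ph_\sigma\le\va e^{-K-1}$. On the event in (\ref{doob}) it follows that $\sin\ph_{\sigma+u}\le\va e^{-bu}$ for all $u\ge0$. So exponential decay has conditional probability at least $1/2$ at every time. By L\'evy's zero-one law it is almost sure. Now (\ref{lln}) follows from (\ref{ito}) and (\ref{beta}). \epf

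\begin{proposition}\label{low}
Almost surely:
\begin{enumerate}
\item[\rm(1)] if $\rho\le1$, then $\zeta(z)=\infty$;
\item[\rm(2)] if $1<\rho<2$, then $\zeta(z)<\infty$, and $z$ lies in a nondegenerate continuum in $\bH$ on which $\zeta$ is constant;
\item[\rm(3)] if $1<\rho<\alpha$, then $\zeta$ is constant on a neighbourhood of $z$.
\end{enumerate}
\end{proposition}

\pf (1) By (\ref{lln}) and Lemma \ref{mart}, $\limsup|h_s|=\infty$. By Lemma \ref{escape}(2), this is impossible if $\zeta<\infty$.

(2) We have $|h_s|=e^{-(\rho-1+o(1))s}$, so $\zeta=\frac12\int|h_s|^\alpha ds<\infty$. Condition (\ref{slow}) holds for $\eta<2-\rho$, and Lemma \ref{leaf} applies.

(3) Take $\eta<\min(\alpha-\rho,1-\alpha/2)$, and $\va$ from Lemma \ref{cones}. There are random $s_0$ and $b>0$ such that, for $s\ge s_0$,
\[
\sin\ph_s\le\va,\qquad|h_s|\ge be^{-(\alpha-1-\eta)(s-s_0)}.
\]
All $z'$ close enough to $z$ are still alive at clock time $s_0$ and have $|q_{s_0}|<\va b$. By Lemma \ref{cones}(1), they satisfy $|q_s|<\va|h_s|$ for all $s\ge s_0$. Hence $\zeta(z')=\zeta(z)$. \epf

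\subsection{The range $\theta\ge\alpha\theta_0$}

We first show that two points at a distance comparable to their modulus have a definite chance of being swallowed at different times.

\begin{lemma}\label{quick}
If $\rho>1$, then $\zeta(z)<\infty$ almost surely. Moreover there is $T$ such that $\bP(\zeta(z)\le T|z|^\alpha)\ge1/2$ for all $z\in\bH$.
\end{lemma}

\pf Put $b=\min(1,(\rho-1)/2)$. Choose $\va\in(0,1)$ with $\beta\le-b$ whenever $\sin\ph\le\va$. Given $s$, let $s'$ be the supremum of the clock times in $[0,s]$ at which $\sin\ph>\va$, or $0$ if there are none. At $s'$ or at $s'-$ we have $|h|\le|z|e^{-s'}/\va$. After $s'$ the drift in (\ref{ito}) is at most $-b$. Thus
\[
\log|h_s|\le\log(|z|/\va)-bs+2\sup_{u\le s}|N_u| .
\]
Insert this into $\zeta=\frac12\int|h_s|^\alpha ds$, and use Lemma \ref{mart} with $b/4$ in place of $b$. \epf

\begin{lemma}\label{separate}
Let $\rho>1$ and $0<\va<1$. There is $c>0$ such that $\bP(\zeta(w)\ne\zeta(w'))\ge c$ for all $w,w'\in\bH$ with $|w-w'|\ge\va\max(|w|,|w'|)$.
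\end{lemma}

\pf By scaling, assume $\max(|w|,|w'|)=1$. By Lemmas \ref{quick} and \ref{escape}(1), there is $r\in(0,\va/100)$ with the following property. If one point has modulus at most $3r$ and another has modulus at least $\va/4$, then the first is swallowed strictly earlier with probability at least $1/4$. By the strong Markov property, it suffices to reach such a configuration with probability bounded below. We may assume that $|w|,|w'|\ge3r$ and $\im w\le\im w'$.

First let the driver be constant and equal to $\re w$. Then $h(w)$ descends the imaginary axis and has modulus at most $2r$ by time $1/2$. Until then $|h(w')|\ge\va/2$. Indeed, if $|\re(w-w')|\ge\va/2$, this holds because $|\re h(w')|$ increases. Otherwise $\im w'-\im w\ge\va/2$. Then it holds because, by (\ref{height}), $Y^\alpha$ decreases no faster for $w'$ than for $w$.

Now let $\delta>0$. Consider the event that, for some $t'<\delta$, we have $|U|\le\delta$ on $[0,t')$ and $|U-\re w|\le\delta$ on $[t',1]$. Its probability is bounded below uniformly in $|\re w|\le1$. The field $V$ is bounded and Lipschitz on $\{|z|\ge r\}$. So, if $\delta$ is small in terms of $r$ and $\va$, Gronwall's lemma shows that on this event the required configuration is reached. If $\im w\le2r$, it is reached already at time $t'$. \epf

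\begin{proposition}\label{nobubbles}
If $\rho\ge\alpha$, then almost surely there are no bubbles.
\end{proposition}

\pf Let $B\subset\bH$ be a closed disc with centre $z$, and let $\tau=\min_B\zeta$. The time $\tau$ is predictable, since it is the time at which the continuous process $\min_B\im h_t$ reaches $0$. It is finite by Lemma \ref{quick}. Let $\mathcal E$ be the event that $\zeta=\tau$ on all of $B$. It is the event that $\max_B\im h_t\to0$ as $t\uparrow\tau$, so it belongs to $\cF_{\tau-}$. It suffices to prove $\bP(\mathcal E)=0$. For $t<\tau$ write $h_t=h_t(z)$ and $D_t=\max_{z'\in B}|h_t(z')-h_t|$.

\medskip\noindent\emph{1. On $\mathcal E$, $D_t/|h_t|\to0$ as $t\uparrow\tau$.} Fix $\va>0$. At any stopping time $\sigma<\tau$ with $D_\sigma\ge\va|h_\sigma|$, Lemma \ref{separate} and the strong Markov property give $\bP(\mathcal E|\cF_\sigma)\le1-c$. Apply this to the first such time after each member of a sequence announcing $\tau$. Since $\bP(\mathcal E|\cF_t)\to1_{\mathcal E}$ as $t\uparrow\tau$, the claim follows.

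\medskip\noindent\emph{2. On $\mathcal E$, $\int D_s|h_s|^{-1}ds<\infty$.} Hyperbolic distances do not decrease under the forward flow, so $Y_t\le CD_t$, with $C$ depending on $B$. When $D_t\le|h_{t-}|$, put
\[
\Xi_t=\{u:\ |u-\re h_{t-}|\le D_t,\ |u|\ge D_t/2\},
\]
and otherwise let $\Xi_t$ be empty. In the first case $\nu(\Xi_t)\ge cD_t|h_{t-}|^{-1-\alpha}$. After a jump in $\Xi_t$ we have $|h_t|\le D_t+Y_t\le CD_t$. By step 1, on $\mathcal E$ such jumps do not accumulate at $\tau$. Lemma \ref{BC} gives the claim.

\medskip\noindent\emph{3. A contradiction.} We have $\sin\ph\le CD/|h|$. So on $\mathcal E$, the function $\sin\ph_s$ tends to $0$ and is integrable, and (\ref{lln}) holds. Take $\va$ from Lemma \ref{cones}, and a time $t_0$ after which $\sin\ph\le\va$ and $D\le\va|h|$. Since $h_{t_0}(B)$ is a neighbourhood of $h_{t_0}$, there is $z'\in B$ for which $q_{t_0}$ is real and nonzero. By (\ref{lin}) and step 2, $\int\|E\|\,ds<\infty$. So Lemma \ref{cones}(3) gives $\log D_s\ge-(\alpha-1)s-O(1)$. Together with (\ref{lln}),
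\[
\log(D_s/|h_s|)\ge(\rho-\alpha)s-N_s-O(1).
\]
The right side is unbounded above by Lemma \ref{mart}. This contradicts step 1. \epf

\subsection{Proof of Theorem \ref{thm2}}

Part (i) is Proposition \ref{low}(1). There are no bubbles in that case because no point with rational coordinates is swallowed. Part (ii) is Proposition \ref{low}(3). Part (iii) follows from Lemma \ref{quick}, Proposition \ref{nobubbles} and Proposition \ref{low}(2). \qed

\section{The cluster of $\alpha$-SLE and its trace}

Until the final two proofs we assume $J>\alpha$. Fix $p\in(0,\alpha)$ and $\lambda$ with $\alpha<\lambda<2p-\theta\psi(p)/2$.

\begin{lemma}\label{moment}
There is $a>0$ such that, for all $t,y>0$,
\[
\bE\big[m_t(U_t+iy)^\lambda\exp\{-a\ell_t(U_t+iy)\}\big]\le y^\lambda .
\]
\end{lemma}

\pf Let $Z$ solve (\ref{back}) with $Z_0=iy$. Put $F(z)=|z|^p(\im z)^{\lambda-p}$, so that $F(z)\ge(\im z)^\lambda$. At $z=|z|e^{i\ph}$, the generator of $Z$ applied to $F$ equals $2|z|^{-\alpha}F(z)k(\ph)$, where
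\[
k(\ph)=\lambda-p-p\cos2\ph+\frac\theta2\int\big(|e^{i\ph}+u|^p-1-pu\cos\ph\,1_{\{|u|\le1/2\}}\big)\,\nu(du).
\]
Since $0<p<\alpha$, dominated convergence shows that $k$ is continuous on $[0,\pi]$. Also $k(0)=k(\pi)=\lambda-2p+\theta\psi(p)/2<0$. Hence $k(\ph)\le a\sin^2\ph$ for some $a>0$. By It\^o's formula,
\[
F(Z_r)\exp\Big\{-a\int_0^r2|Z_u|^{-\alpha}\sin^2(\arg Z_u)\,du\Big\}
\]
is a nonnegative local supermartingale, and so a supermartingale. Its initial value is $y^\lambda$. Evaluate it at $r=t$. \epf

Let $\cC=\{x+iy\in\bH:|x|\le y\}$.

\begin{proposition}\label{tip}
There is $\delta>0$ such that the following holds almost surely. The limit $\gamma(t)=\lim_{y\downarrow0}f_t(U_t+iy)$ exists for all $t$ and is c\`adl\`ag. For each $T$ there is a random $C<\infty$ with
\begin{equation}\label{tipbound}
|f_t(U_t+w)-\gamma(t)|\le C|w|^\delta\qquad\mbox{for all }t\le T\mbox{ and }w\in\cC\mbox{ with }|w|\le1 .
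\end{equation}
\end{proposition}

\pf Choose $\va>0$ with $\va':=\va(\lambda+ae^{18})<\lambda-\alpha$. For $0<y\le1$ define the stopping time
\[
\sigma=\inf\{t:\ m_t(U_t+iy)>y^\va\ \mbox{ and }\ \ell_t(U_t+iy)<\va\log(1/y)\}.
\]
By right-continuity, the corresponding weak inequalities hold at $\sigma$ when $\sigma<\infty$. Let $A$ be the event that $|U_t-U_\sigma|\le y$ for all $t\in[\sigma,\sigma+y^\alpha]$. By the strong Markov property and scaling, its conditional probability given $\cF_\sigma$ is a positive constant.

On $A$, take $t\in[\sigma,\sigma+y^\alpha]$ and put $w=f_{\sigma,t}(U_t+iy)$. The backward trajectory has height at least $y$, hence speed at most $2y^{1-\alpha}$. So $|w-(U_\sigma+iy)|\le3y$ and $\im w\ge y$. The hyperbolic distance from $w$ to $U_\sigma+iy$ is therefore at most $3$. The interval $[\sigma,t]$ contributes at most $2$ to $\ell_t(U_t+iy)$. By (\ref{harnack}),
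\[
m_t(U_t+iy)\ge e^{-3}y^\va,\qquad\ell_t(U_t+iy)\le e^{18}\va\log(1/y)+2 .
\]
Integrating Lemma \ref{moment} over $t\in[0,T+1]$ now gives
\[
c\,\bP(\sigma\le T)\,y^{\alpha+\va'}\le(T+1)y^\lambda .
\]
So $\bP(\sigma\le T)$ is summable along $y=2^{-n}$. Almost surely, for all large $n$ and all $t\le T$, we then have $m_t(U_t+i2^{-n})\le2^{-n\va}$ or $\ell_t(U_t+i2^{-n})\ge\va n\log2$.

A point $w\in\cC$ with $2^{-n-1}\le\im w\le2^{-n}$ is within hyperbolic distance $2$ of $i2^{-n}$. Also $m_t(U_t+i2^{-n})\le(1+2\alpha T)^{1/\alpha}$. So in both cases (\ref{koebe}) yields
\[
|f_t(U_t+w)-f_t(U_t+i2^{-n})|\le C2^{-n\delta},\qquad\delta=\alpha\va e^{-12}.
\]
With a random $C$, this holds for all $n\ge0$. Summing over $n$ proves the existence of $\gamma$ and (\ref{tipbound}). The function $\gamma$ is a locally uniform limit of the c\`adl\`ag functions $t\mapsto f_t(U_t+iy)$, so it is c\`adl\`ag. \epf

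For conformal maps, the existence of such a curve implies that it generates the clusters \cite[Theorem 4.1]{RS}. That argument is not available here. We show instead that the driver keeps jumping underneath any disc that is being swallowed only in part.

\begin{lemma}\label{disc}
Let $B\subset\bH$ be a closed disc and $\tau=\min_B\zeta$. Almost surely on $\{\tau<\infty\}$, either $\zeta=\tau$ on all of $B$, or $B$ meets $\overline{\gamma[0,\tau)}$.
\end{lemma}

\pf For $t<\tau$ put $d_t=\min_B|h_{t-}|$ and
\[
\Xi_t=\{u:\ |u|\ge d_t/4,\ \mbox{ and }w-u\in\cC\mbox{ for some }w\in h_{t-}(B)\mbox{ with }|w|\le2d_t\}.
\]
Suppose that $\zeta(z)=\tau<\zeta(z')$ for some $z,z'\in B$. By Lemma \ref{escape}(2), $d_t\to0$ and $\int_0^\tau d_t^{-\alpha}dt=\infty$. On the other hand, $|h_t(z')|$ is bounded below on $[0,\tau)$. So for $t$ near $\tau$, the set $h_{t-}(B)$ contains an arc in $\{|w|\le2d_t\}$ of diameter at least $d_t$.

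The union of the intervals $[x-y,x+y]$ over the points $x+iy$ of this arc is an interval contained in $[-4d_t,4d_t]$. Its length is at least $d_t$, because $|x-x'|+y+y'\ge|(x+iy)-(x'+iy')|$. Every $u$ in it with $|u|\ge d_t/4$ belongs to $\Xi_t$. Hence $\nu(\Xi_t)\ge cd_t^{-\alpha}$.

By Lemma \ref{BC}, there are $t_n\uparrow\tau$ and $z_n\in B$ with $h_{t_n}(z_n)\in\cC$ and $|h_{t_n}(z_n)|\le3d_{t_n}\to0$. Since $z_n=f_{t_n}(U_{t_n}+h_{t_n}(z_n))$, the bound (\ref{tipbound}) gives $|z_n-\gamma(t_n)|\to0$. \epf

\begin{proposition}\label{generate}
Almost surely, $\gamma$ generates the clusters, and $\overline{\gamma[0,t]}\cup\bR$ is path connected for all $t$. Every point of $K_t\cap\bH$ lies in $\overline{\gamma[0,t)}$ or in a bubble swallowed by time $t$.
\end{proposition}

\pf Apply Lemma \ref{disc} to all discs with rational centre and radius. Let $z\in K_t\cap\bH$ lie outside $\overline{\gamma[0,t)}$. Choose such a disc which contains $z$ in its interior and misses $\overline{\gamma[0,t)}$. For this disc $\tau\le t$, so it is swallowed at once. This proves the last claim. In particular,
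\begin{equation}\label{bdry}
\partial H_t\cap\bH\subset\overline{\gamma[0,t)} .
\end{equation}
As $f_u:\bH\to H_u$ is a homeomorphism, $\gamma(u)\in\partial H_u$ for every $u$. So the open set $H_t$ misses $\overline{\gamma[0,t]}$. It is connected, and by (\ref{bdry}) it is relatively closed in $\bH\setminus\overline{\gamma[0,t]}$. Since $K_t$ is bounded, $H_t$ is the unique unbounded component.

It remains to join a point $z\in\overline{\gamma[0,t]}$ to $\bR$. By (\ref{bdry}),
\begin{equation}\label{attach}
\gamma(u)\in\bR\cup\overline{\gamma[0,u)}\qquad\mbox{for all }u .
\end{equation}
Given $\va>0$, partition $[0,t]$ into finitely many left-closed intervals on each of which $\gamma$ oscillates by less than $\va$. Choose $u_0\le t$ with $|\gamma(u_0)-z|<\va$. Suppose that $u_k$ has been chosen and $\gamma(u_k)\notin\bR$. Let $u$ be the left endpoint of the interval containing $u_k$. If $\gamma(u)\in\bR$, put $u_{k+1}=u$. Otherwise use (\ref{attach}) to choose $u_{k+1}<u$ with $|\gamma(u_{k+1})-\gamma(u)|<\va$. Since $\gamma(0)=0$, this procedure reaches $\bR$ after finitely many steps. Let $P_\va$ be the polygonal path through $z,\gamma(u_0),\gamma(u_1),\ldots$. Its edges have length at most $2\va$.

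For $\eta>0$, let $n(\eta)$ be the number of intervals in such a partition with oscillation less than $\eta$. The times $u_k$ decrease, so $P_\va$ can be cut into at most $n(\eta)+1$ pieces of diameter at most $\eta+4\va$. Hence, for every $\eta$, all the paths $P_{1/j}$, $j\ge1$, can be cut into a bounded number of pieces of diameter at most $2\eta$. A bounded family of paths with this property can be parameterised equicontinuously \cite[Theorem 2.3]{AB}. A subsequential uniform limit is a path in $\overline{\gamma[0,t]}$ from $z$ to $\bR$. \epf

\noindent{\bf Proof of Theorem \ref{thm1}}\ \ By Lemma \ref{const}(2), we have $J>\alpha$ in case (i) and $J<\alpha$ in case (ii). Part (i) is contained in Propositions \ref{tip} and \ref{generate}. Part (ii) follows from Proposition \ref{leaftimes} and Lemma \ref{nocurve}. \epf

\noindent{\bf Proof of Corollary \ref{cor}}\ \ Suppose first that $\theta\le\theta_0$. By Theorem \ref{thm2}(i), applied to the points with rational coordinates, every $K_t$ has empty interior. It follows that $K_t\cup\bR$ contains no Jordan curve. Indeed, the inside of such a curve would be an open subset of $\bH$ that misses the connected unbounded set $H_t$.

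(i) There are no bubbles, so Proposition \ref{generate} shows that $K_t\cup\bR=\overline{\gamma[0,t]}\cup\bR$ and that this set is path connected. Any two of its points are then joined by a simple path. The path is unique because there is no Jordan curve.

(ii) Since $\theta_-<\alpha\theta_0$, Theorem \ref{thm2}(ii) and Fubini's theorem show that the bubbles cover almost all of $\bH$. A bubble is open, and for each $u$ it lies either in $H_u$ or in $K_u$. So it does not contain $\gamma(u)\in\partial H_u$, and hence it misses $\overline{\gamma[0,t]}$.

(iii) Since $\theta_+>\alpha\theta_0$, Theorem \ref{thm2}(iii) shows that there are no bubbles and that almost every $z$ is swallowed. Proposition \ref{generate} gives the identity of the two sets. It also shows that each swallowed $z\in\bH$ lies in $\overline{\gamma[0,\zeta(z))}$. As $z\notin\overline{\gamma[0,u]}$ for $u<\zeta(z)$, we get $z=\gamma(\zeta(z)-)$.

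(iv) The set $K_t\cup\bR$ is closed. It is connected because $H_t$ is simply connected. Suppose that it is locally connected. Its intersection with a large closed disc is then a dendrite, that is, a locally connected continuum without Jordan curves. Every point of a dendrite has arbitrarily small neighbourhoods with finite boundary \cite[Chapter X]{Nad}. So a dendrite cannot contain infinitely many disjoint continua whose diameters are bounded below. But by Theorem \ref{thm1}(ii), $K_t$ contains uncountably many disjoint leaves, and infinitely many of them have diameter above some fixed positive number. \qed

\end{document}
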